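\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\bad}{\mathsf{bad}}

\begin{document}
\title{Undecidability of root reconstruction in\\ Markov models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides, given a finite Markov chain on the binary tree, whether the distant leaves distinguish every two root states. This holds for irreducible, aperiodic chains with rational transition probabilities and a bounded number of states. It follows that the existence of consistent root estimators, which Fan and Roch characterized for trees of bounded height, is undecidable on a simple nested sequence of trees of unbounded height. In the other direction, we give a condition for reconstruction that applies to every irreducible finite chain and is necessary and sufficient up to an arbitrarily small amount of noise. It yields an algorithm that computes the reconstruction threshold to any precision.
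\end{abstract}

\section{Introduction}

\paragraph{Background}
A standard model of evolution assigns a state to the root of a tree and lets it change along the edges according to a Markov chain, independently in different branches. The {\bf root reconstruction problem} asks what the leaves reveal about the root. For trees of bounded height, Fan and Roch~\cite{FR}, building on Gascuel and Steel~\cite{GS}, found a necessary and sufficient condition for the root to be recoverable with probability tending to one. Their ``big bang'' condition concerns only the shape of the tree near the root. See also~\cite{HD}.

On deep trees the chain matters as much as the tree. On the $d$-ary tree, some information survives whenever the second eigenvalue satisfies $d|\lambda|^2>1$~\cite{KS,MP}. This bound is exact for the symmetric two-state chain~\cite{BRZ,EKPS} and for nearly symmetric ones~\cite{BCMR}. Recent preprints prove it exact for the symmetric three-state chain and the ferromagnetic four-state chain~\cite{O3,O4}. It is not exact in general~\cite{Mos,Sly}, and information can survive even when $\lambda=0$~\cite{Mos,MP}. For an arbitrary chain, thresholds are estimated by simulation~\cite{MM}, and non-reconstruction can be certified by computation~\cite{BM}. No general criterion has been found.

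\paragraph{Main results}
We show that an exact effective criterion for distinguishing root states cannot exist. Given an instance of the halting problem, we construct a chain whose root states can all be told apart from the distant leaves of the binary tree if and only if the computation halts. The number of states is bounded independently of the instance. This rules out, for example, any criterion made of finitely many polynomial inequalities, with algebraic coefficients, in the entries and eigenvalues of the transition matrix. The same chains show that {\bf consistent} root reconstruction is undecidable once the height is unbounded.

We then show how much can be decided. If two root states are distinguishable, then after any reduction of the noise this has a finite witness, namely a matrix satisfying an algebraic inequality. Consequently the classical {\bf reconstruction threshold} of every irreducible rational chain is a computable number.

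The main difficulty is that the relevant amount of information is an average of smooth functions of posterior probabilities. Undecidability proofs for probabilistic automata typically rely on a sharp cutoff, such as the absolute value in the total variation distance~\cite{Kie}. No cutoff is available here. We manufacture one from an infinite alternating sum of logistic functions, which vanishes exactly unless two counters are equal.

Several other ingredients are borrowed. Comparing counters through ratios of small probabilities goes back to Freivalds~\cite{Fre}; see also~\cite{CL}. The use of secret sharing to carry information down a tree is due to Mossel~\cite{Mos} and Mossel and Peres~\cite{MP}. The two estimates for symmetric bits follow~\cite{KS,BRZ,EKPS}. Our witnesses use the $\chi^2$ form of the less noisy order~\cite{MaP}, and channel comparison was applied to broadcasting in~\cite{GRP}. The stability estimate in Section~\ref{sec:lower} is of the type proved by Janson and Mossel~\cite{JM}.

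\paragraph{Organization}
Sections~\ref{sec:defs} and~\ref{sec:results} contain the definitions and statements. Section~\ref{sec:tests} encodes a computation in a series, and Section~\ref{sec:chain} turns the series into a chain. The non-halting and halting cases are analyzed in Sections~\ref{sec:imposs} and~\ref{sec:recon}. Section~\ref{sec:threshold}, which is independent of these, treats the threshold.

\subsection{Basic definitions}
\label{sec:defs}

\paragraph{Markov chains on trees}
Let $M$ be a stochastic matrix on a finite set $\mathcal S$. In the {\bf $M$-chain} on a rooted tree, the children of a vertex in state $a$ receive independent states with law $M(a,\cdot)$. Time is discrete, with one step per edge. We write $\P^i$ for the law of the process when the root state is $i$. On the infinite $d$-ary tree, $\mathcal L^i_n$ denotes the law under $\P^i$ of the states at level $n$, each listed with its position.

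\paragraph{Root reconstruction}
The distance $\|\mathcal L^i_n-\mathcal L^j_n\|_\tv$ is nonincreasing in $n$. By the Markov property it equals the distance between the laws of all levels $\ge n$. Its limit is therefore the distance between $\P^i$ and $\P^j$ on the tail $\sigma$-field.

\begin{definition}[Distinguishable states]
Two states $i,j$ are {\em distinguishable} if $\lim_n\|\mathcal L^i_n-\mathcal L^j_n\|_\tv>0$.
\end{definition}

\begin{definition}[Consistency~\cite{FR}]
Given finite trees $\{T^k\}_k$ and a prior on the root state, a sequence of functions of the leaf states of $T^k$ is {\em consistent} if it equals the root state with probability tending to $1$.
\end{definition}

\noindent Fan and Roch ask for conditions on the trees, the chain and the prior under which consistent estimators exist. We consider the effective form of that problem.

\begin{question}
Can one determine from $M$ which root states are distinguishable, and whether consistent estimators exist?
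\end{question}

\paragraph{Noise and witnesses}
Let $M$ be irreducible with stationary law $\pi$, and let $\Pi$ be the matrix with all rows equal to $\pi$. Put
$$M_p=pM+(1-p)\Pi,\qquad 0\le p<1.$$
The {\bf reconstruction threshold} $p_c(M,d)$ is the supremum of those $p\in[0,1)$ for which no two states are distinguishable in the $M_p$-chain on the $d$-ary tree.

Let $W$ be a stochastic matrix with positive entries and rows indexed by $\mathcal S$. For a probability vector $\nu$ and a row vector $f$ with zero sum, its Fisher information is
$$I_W(\nu,f)=\sum_y\frac{(fW)(y)^2}{(\nu W)(y)}.$$
We write $W^{\otimes d}$ for the channel that returns $d$ independent outputs of $W$ on the same input, and set $\mathcal B_p(W)=M_pW^{\otimes d}$.

\begin{definition}[Witness]
A {\em witness at $p$} is such a matrix $W$, with finitely many columns, for which $I_{\mathcal B_p(W)}(\nu,f)\ge I_W(\nu,f)$ for all $\nu$ and $f$.
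\end{definition}

\subsection{Statements of main results}
\label{sec:results}

\begin{theorem}[Root reconstruction: undecidability]
\label{thm:1}
There is an integer $q_0$ with the following property. No algorithm decides, given an irreducible, aperiodic, rational stochastic matrix with at most $q_0$ states, whether every two states are distinguishable on the binary tree. Nor does any algorithm decide this for a given pair of states.
\end{theorem}

Let $T^k$ be obtained by identifying the roots of $k$ complete binary trees, of depths $4,4^2,\dots,4^k$. These trees are nested and their root degrees tend to infinity, so they satisfy the big bang condition.

\begin{theorem}[Consistent root reconstruction: undecidability]
\label{thm:2}
No algorithm decides, given a matrix as in Theorem~\ref{thm:1}, whether consistent estimators exist for $\{T^k\}_k$ and the uniform prior. The same holds for the stationary prior.
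\end{theorem}

\begin{theorem}[Reconstruction threshold: criterion and computability]
\label{thm:3}
Let $M$ be irreducible, $d\ge2$, $0\le p<p'<1$ and $i,j\in\mathcal S$.
\begin{enumerate}
\item[(a)] If some witness at $p$ has different rows $i$ and $j$, then $i$ and $j$ are distinguishable in the $M_p$-chain.
\item[(b)] If $i$ and $j$ are distinguishable in the $M_p$-chain, then some witness at $p'$ has different rows $i$ and $j$.
\item[(c)] There is an algorithm which, given a rational $M$, the arity $d$ and a rational $\varepsilon>0$, returns $p_c(M,d)$ with error at most $\varepsilon$.
\end{enumerate}
\end{theorem}

\noindent These results have limits. The chains in Theorem~\ref{thm:1} are not reversible and have zero entries, and we prove nothing about undecidability in continuous time. They also always have {\em some} distinguishable pair. Whether the existence of such a pair is decidable remains open, although the proof of Theorem~\ref{thm:3} decides it for $M_p$ at every rational $p\in[0,1)$ other than $p_c$. We give no bound on the running time in (c).

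The next example explains the series that drives the proof.

\begin{example}[A bit sent with a visible word]
On each edge of the $4$-ary tree, a word $w$ is drawn and shown to the observer. With probability $g(w)$ the word is $w$ and the parent's bit is copied. With probability $f(w)$ the word is $w$ and the bit is resampled uniformly. Given $w$, the correlation across the edge is $g(w)/(g(w)+f(w))$. The Kesten--Stigum condition thus reads
$$4\sum_w\frac{g(w)^2}{g(w)+f(w)}>1.$$
We shall choose $g$ and $f$, generated with finite memory, so that the left side is exactly $1$ for a computation that runs forever and exceeds $1$ for one that halts.
\end{example}

\section{Equality tests}
\label{sec:tests}

We use Conway's form of the halting problem~\cite{Con}. There is a map $\phi$ from the positive integers to themselves, of the form $\phi(n)=a(n)n/P$, such that
$$\mathcal H=\{n_0:\ \phi^T(n_0)=1\text{ for some }T\ge1\}$$
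is not recursive. Here $P$ is a positive integer and $a(n)$ is a positive integer depending only on $n$ modulo $P$. We fix this map.

\begin{definition}[Automaton]
An {\em automaton} is a finite directed multigraph whose edges each carry a letter and a positive rational weight. It has a start state with no incoming edge and two terminal states, $\ok$ and $\bad$, with no outgoing edge. The weight of a path is the product of its edge weights. We write $g(w)$ and $f(w)$ for the total weight of the paths that spell $w$ and lead from the start to $\ok$ and to $\bad$ respectively. We put
$$b=g+f,\qquad J=\sum_{w:\,b(w)>0}\frac{g(w)^2}{b(w)}.$$
The automaton is {\em tame} if $\sum_w3^{|w|}b(w)<\infty$.
\end{definition}

\noindent If $\sum_wb(w)$ is finite, it is a rational number that can be computed. Indeed, delete the states that lie on no path from the start to a terminal state. The matrix of weights among the remaining states has spectral radius less than $1$, so the sum solves a nonsingular linear system.

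\begin{prop}[Encoding a computation]
\label{prop:series}
From $n_0$ one can compute a tame automaton and a rational number $R$ such that $J=R$ if $n_0\notin\mathcal H$ and $J>R$ if $n_0\in\mathcal H$. The numbers of states and letters are bounded independently of $n_0$, and $b(w)=0$ for $|w|\le1$.
\end{prop}

\subsection{An alternating identity}

\begin{lemma}[Exact equality test]
\label{lem:identity}
Let $u(m)=1/(1+9^m)$. There is $\gamma>0$ such that, for every integer $k$,
$$\sum_{m\in\mathbb Z}(-1)^m\,u(m)\,u(k-m)=\gamma\,{\bf 1}_{\{k=0\}}.$$
\end{lemma}
\begin{proof}
The series converges absolutely. If $k$ is odd, the substitution $m\mapsto k-m$ changes its sign, so it vanishes. If $k\ne0$ is even, we use
$$u(m)u(k-m)=\frac{u(m-k)-u(m)}{9^k-1}.$$
Since $u(-\infty)-u(+\infty)=1$, the numerators sum to $k/2$ over even $m$ and also over odd $m$. The series again vanishes. For $k=0$ it equals
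$$\frac14+2\sum_{m\ge1}(-1)^m\frac{9^m}{(1+9^m)^2}\ \ge\ \frac14-\frac{18}{100}>0.\qedhere$$
\end{proof}

\subsection{Proof of Proposition~\ref{prop:series}}

The terms of $J$ are positive, while Lemma~\ref{lem:identity} needs signs. We attach a sign to each word and keep only the words of sign $+1$. This gives half the sum of a signed and an unsigned series. We arrange that the first detects halting and the second is rational.

\begin{proof}[Proof of Proposition~\ref{prop:series}]
{\bf Step 1: One test.} For integers $k,m$, let $\xi=9^{-|m|}$ and
$$(\zeta,\omega)=\begin{cases}(9^{k-m},\,9^{-m})&\text{if }m\ge0,\\ (9^{m-k},\,9^{m-k})&\text{if }m<0.\end{cases}$$
Then
\begin{equation}\label{eq:factor}
u(m)u(k-m)=\frac{\omega}{(1+\xi)(1+\zeta)},\qquad \zeta\le9^{|k|},\qquad \omega\le9^{|k|-|m|}.
\end{equation}
Define three pairs of polynomials by
$$(g_0,b_0)=(1,1+x),\qquad (g_1,b_1)=(x,x+x^2),\qquad (g_2,b_2)=(1,1).$$
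They satisfy
\begin{equation}\label{eq:three}
\sum_{j=0}^2\frac{g_j(x)^2}{b_j(x)}=2,\qquad
\sum_{j=0}^2(-1)^j\frac{g_j(x)^2}{b_j(x)}=\frac2{1+x}.
\end{equation}

{\bf Step 2: Words.} A {\em history} consists of a length $T\ge1$, positive integers $n_1,\dots,n_T$ with $n_T=1$, integers $m_1,\dots,m_T$, and indices $j_i,j_i'\in\{0,1,2\}$ for $1\le i\le T$. Put
$$k_i=Pn_i-a(n_{i-1})n_{i-1},$$
so that $k_i=0$ exactly when $n_i=\phi(n_{i-1})$. Let $\xi_i,\zeta_i,\omega_i$ be the numbers of Step 1 for $(k_i,m_i)$. Let $A=\max\{P,\max_na(n)\}$ and $\epsilon=10^{-3}\,9^{-6A}$. The history has sign $\prod_i(-1)^{m_i+j_i+j_i'}$ and weights
$$G=\prod_{i=1}^T\epsilon^{n_i}\omega_i\,g_{j_i}(\xi_i)\,g_{j_i'}(\zeta_i),\qquad
B=\prod_{i=1}^T\epsilon^{n_i}\omega_i\,b_{j_i}(\xi_i)\,b_{j_i'}(\zeta_i).$$
Encode it by concatenating the blocks $\mathtt h_i\,\mathtt y^{|m_i|}\,\mathtt x^{n_i}$. The letter $\mathtt h_i$ records $j_i$, $j_i'$ and whether $m_i<0$. The encoding is injective, and every code word has at least two letters. We want $g(w)=G$ and $b(w)=B$ when $w$ encodes a history of sign $+1$, and $b(w)=0$ otherwise.

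{\bf Step 3: The automaton.} Expand $B$ by choosing one monomial from each factor $b_j$. The choice of $g_j$ in every factor gives $G$. Each term of the expansion has the form
$$\prod_{i=1}^T\epsilon^{n_i}\,9^{\alpha_i|m_i|+\alpha_i'k_i},$$
where the bounded integers $\alpha_i,\alpha_i'$ depend only on $\mathtt h_i$ and the two choices made at step $i$. Set $\alpha'_{T+1}=0$. The term is then the product of
\begin{itemize}
\item an initial factor $9^{-\alpha_1'a(n_0)n_0}$;
\item a factor $9^{\alpha_i}$ for each $\mathtt y$ in block $i$;
\item a factor $\epsilon\,9^{\alpha_i'P-\alpha_{i+1}'a(n_i)}$ for each $\mathtt x$ in block $i$.
\end{itemize}
While reading block $i$, the automaton stores $\mathtt h_i$ and the choices at step $i$. It also stores a guess of $n_i$ modulo $P$, and a guess of either $\mathtt h_{i+1}$ and the choices at step $i+1$ or the fact that $i=T$. It verifies these guesses and the format of the word as it goes. It keeps track of the sign, and of whether all choices so far were $g_j$. On the last letter, if the sign is $+1$, it moves to $\ok$ when all choices were $g_j$ and to $\bad$ otherwise. If the sign is $-1$, it has no move.

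Each term of the expansion corresponds to exactly one path, so $g$ and $b$ are as required. Only the weights of the edges leaving the start depend on $n_0$.

{\bf Step 4: Convergence.} We have $\sum_jb_j(x)=2+2x+x^2$ and $\sum_m3^{|m|}9^{-|m|}=2$. By~\eqref{eq:factor}, the sum of $3^{|w|}B$ over all $m_i,j_i,j_i'$ is at most
$$\prod_{i=1}^T150\,(3\epsilon)^{n_i}\,9^{3|k_i|}\ \le\ 9^{3An_0}\prod_{i=1}^T150\,(0.003)^{n_i},$$
where we used $|k_i|\le A(n_i+n_{i-1})$. Since $\sum_{n\ge1}150\,(0.003)^n<1$, the sum over all histories is finite. Hence the automaton is tame. As $G^2/B\le B$, all the series below converge absolutely.

{\bf Step 5: Evaluation.} By~\eqref{eq:three}, the sum of $G^2/B$ over all histories is
$$2R:=\sum_T\ \sum_{(n_i),(m_i)}\ \prod_{i=1}^T4\epsilon^{n_i}\omega_i.$$
This is the total weight of an automaton built as in Step 3, so $R$ is a computable rational. By~\eqref{eq:factor}, \eqref{eq:three} and Lemma~\ref{lem:identity}, the same sum with signs is
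$$2H:=\sum_T\ \sum_{(n_i)}\ \prod_{i=1}^T4\gamma\,\epsilon^{n_i}\,{\bf 1}_{\{k_i=0\}}.$$
Thus $H>0$ if $n_0\in\mathcal H$, and $H=0$ otherwise. Finally $J=R+H$.
\end{proof}

\section{The chain}
\label{sec:chain}

We now build a single transition matrix that runs the automaton along paths of the binary tree. Its letters must reach the distant leaves, although the chain is irreducible and siblings are identically distributed. We first describe the states that carry them. Bits are added modulo $2$.

\subsection{Couriers}

Define
$$\Gamma(x)=1-2(1-x/2)^8+(1-x)^8,\qquad \varrho=\Gamma(3/4),\qquad \tau=\frac{3}{4\varrho},\qquad\beta=\frac\varrho2.$$
These constants are rational, and $0.95<\varrho<0.96$. Hence $3/4<\tau<1$ and $1/3<\beta<1/2$.

A {\bf courier} state consists of a stage in $\{0,1,2\}$, a {\em label} in $\{0,1\}^{2\ell}$, a {\em secret} bit $s$ and a {\em pad} bit $s'$. The integer $\ell\ge2$ is chosen below. A new courier has stage $0$ and a fresh uniform pad. A child of a courier of stage $0$ or $1$ copies its parent's state and increases the stage by one.

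A child of a courier of stage $2$ takes a special {\bf idle} state $\star$ with probability $1-\tau$. Otherwise it is a new {\em inner} courier with a uniform {\em role} $e\in\{0,1\}$. Its secret is $s'+es$. Its label consists of the bit $1$, the role $e$, and half number $e$ of its parent's label, completed with zeros. Labels that begin with $0$ are reserved for {\em top} couriers, which are created in Section~\ref{sec:writers}.

Fix a level $N$. A courier of stage $0$ at level at most $N$ is {\em $N$-readable} if its level is at least $N-2$, or if it has $N$-readable great-grandchildren of both roles. By induction, this property can only be lost as $N$ increases. The courier is {\em decodable} if it is $N$-readable for all large $N$. These events depend only on the choices between idle, role $0$ and role $1$ in its subtree.

\begin{lemma}[All or nothing]
\label{lem:courier}
Consider a courier of stage $0$.
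\begin{enumerate}
\item[(a)] It is decodable with probability $\varrho$. If it lies $m$ levels above level $N$, it is $N$-readable with probability at most $\varrho+2^{-\lfloor m/3\rfloor}$.
\item[(b)] If it is not $N$-readable, one can flip its secret and a set of pads in its subtree without changing level $N$. The set depends only on the choices of idle states and roles.
\item[(c)] For every $n$, the set of decodable couriers in the tree, together with their states, is determined by the levels $\ge n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The probabilities of being readable satisfy $\varrho_m=1$ for $m\le2$ and $\varrho_{m+3}=\Gamma(\tau\varrho_m)$. On $[3/4,1]$ we have $0\le\Gamma'\le8(5/8)^7<1/2$. Also $\tau\varrho=3/4$, so $\varrho$ is a fixed point. The claim follows by induction.

(b) Some role has no $N$-readable great-grandchild. If it is role $1$, flip $s$. If it is role $0$, flip $s$ and $s'$. Among the great-grandchildren, only the secrets of those with the missing role change. Apply the claim inductively to each of them. The altered vertices of the first three generations lie above level $N$.

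(c) This is clear for vertices at levels $\ge n$, and we work upward. The great-grandparent of an inner courier of stage $0$ is always a courier of stage $0$. So a vertex is a decodable courier if and only if its great-grandchildren include decodable inner couriers of both roles. Their labels give the two halves of its label. Their secrets are $s'$ and $s+s'$.
\end{proof}

\subsection{Tuning the automaton}

Take the automaton of Proposition~\ref{prop:series}, and delete the states that lie on no path from the start to a terminal state. We make two additions.

First, for every state $z$ other than the start and the terminal states, add an edge of weight $1$ from $z$ to $\ok$ with a new letter $\bar z$. The automaton remains tame. The new words have $f=0$, so $J$ increases by their total weight. We add this computable rational to $R$. All words still have at least two letters, so
$$Z_0:=\sum_w\beta^{-|w|}b(w)\ \ge\ 4\sum_wb(w)\ \ge\ 4J\ \ge\ 4R.$$
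Here $Z_0$ is a positive computable rational, since $\beta>1/3$.

Second, let $t=(Z_0-4R)/(4-\beta^{-1})\ge0$. If $t>0$, add an edge of weight $t$ from the start to $\ok$ with another new letter. From now on $g,f,b,J$ refer to the resulting automaton. With $Z=Z_0+t/\beta=4(R+t)$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda:=\frac{4J}{Z}\quad\begin{cases}=1&\text{if }n_0\notin\mathcal H,\\ >1&\text{if }n_0\in\mathcal H.\end{cases}
\end{equation}

Next we turn weights into probabilities. Divide every edge weight by $\beta$, and let $V(z)$ be the total weight of the paths from $z$ to a terminal state. Thus $V=1$ at the terminal states and $V=Z$ at the start. Follow an edge from $z$ to $z'$ with probability equal to its weight times $V(z')/V(z)$. This random walk is the {\bf generator}. From the start, it spells $w$ and ends in $\ok$ or in $\bad$ with probabilities
\begin{equation}\label{eq:generator}
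\beta^{-|w|}g(w)/Z\qquad\text{and}\qquad\beta^{-|w|}f(w)/Z.
\end{equation}

\subsection{Hubs and writers}
\label{sec:writers}

The remaining states carry a {\em payload} bit $\sigma$. To {\em launch a writer} from an automaton state $z$ with payload $\sigma$, take one step of the generator from $z$, obtaining a letter $y$ and a state $z'$. Draw also a fresh uniform {\em key} bit $\kappa$. The state of the {\bf writer} consists of
\begin{itemize}
\item the key $\kappa$ and the {\em hidden state} $z'$;
\item the {\em record}, which contains $y$, a flag ``first'' set if $z$ is the start, and a flag ``last'' set if $z'$ is terminal;
\item the payload $\sigma$, which is omitted if $z'=\bad$.
\end{itemize}
Choose $\ell$ so that a record fits into $2\ell-1$ bits. The transitions that have not yet been specified are as follows.
\begin{itemize}
\item A child of $\star$ is $\star$ with probability $1/2$. Otherwise it is a {\bf hub} with a uniform payload.
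\item A child of a hub is a {\bf relay} with the same payload.
\item A child of a relay is a writer launched from the start with the same payload.
\item A child of a writer is, with probability $1/2$, a new top courier with secret $\kappa$, whose label is $0$ followed by the record. Otherwise it is a {\em successor}. If $z'$ is not terminal, the successor is a writer launched from $z'$ with payload $\sigma+\kappa$. If $z'=\ok$, it is a hub with payload $\sigma+\kappa$. If $z'=\bad$, it is a hub with a fresh uniform payload.
\end{itemize}
Let $M$ be the transition matrix on the states reachable from $\star$. It is rational and computable from $n_0$, and its size is bounded by a constant $q_0$. Every state leads to $\star$, which has a loop, so $M$ is irreducible and aperiodic. Flipping all payloads is a symmetry of $M$. We write $\mathsf H_0,\mathsf H_1$ for the two hub states.

A hub has four grandchildren. Each starts an {\bf attempt}, and the attempts are independent given the hub's payload. An attempt forms a {\bf link} if its writers, from the first to the last, each have one successor and one decodable courier as children. The link ends at a new hub. It has a word $w$, formed by the letters of its writers, and a key $\kappa$, the sum of their keys.

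Each writer meets the requirement with probability $\varrho/2=\beta$, independently of the generator. By~\eqref{eq:generator}, an attempt forms a link with word $w$ with probability $b(w)/Z$. Given the word and the keys, the generator ends in $\ok$ with probability
$$\theta(w)=g(w)/b(w).$$
In that case the payload $\sigma$ arrives as $\sigma+\kappa$. Otherwise it is resampled. Note that
\begin{equation}\label{eq:ks}
\sum_w\frac{b(w)}Z\,\theta(w)^2=\frac\Lambda4.
\end{equation}

\section{Impossibility of reconstruction}
\label{sec:imposs}

\begin{prop}[The non-halting case]
\label{prop:imposs}
If $\Lambda=1$, then
$$\|\mathcal L^{\mathsf H_0}_n-\mathcal L^{\mathsf H_1}_n\|_\tv=O(n^{-1/8}).$$
Moreover this distance is less than $1$ for every $n\ge3$.
\end{prop}

\subsection{Information bounds}

Let $\sigma$ be a uniform bit. The {\em bias} of an observation $Y$ is $\E[(-1)^\sigma\,|\,Y]$, and its {\em information} is the mean square of the bias. Revealing more can only increase the information. Let $x_n$ be the information about the payload of a hub held by the vertices $n$ levels below it. This is nonincreasing in $n$. Let $y_N$ be the information about the same payload held by the vertices $N$ levels below one of its grandchildren. By the symmetry of $M$, all these biases have symmetric laws.

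\begin{lemma}[Combining attempts]
\label{lem:combine}
We have $x_{N+2}\le4y_N-\frac3{16}x_{N+2}^2$.
\end{lemma}
\begin{proof}
Take two conditionally independent observations with symmetric biases $U,U'$. Their joint law has density $1+UU'$ with respect to the product of the marginals. Their joint bias is $(U+U')/(1+UU')$. Averaging over signs, the joint information is the expectation, under the product law, of
$$\frac{U^2+U'^2-2U^2U'^2}{1-U^2U'^2}\ \le\ U^2+U'^2-U^2U'^2,$$
with the left side read as $1$ when $U^2=U'^2=1$. The inequality follows from $(1-U^2)(1-U'^2)\ge0$. Applying it three times gives
$$x_{N+2}\le1-(1-y_N)^4\le4y_N-3y_N^2.$$
In particular $y_N\ge x_{N+2}/4$, and the claim follows.
\end{proof}

\begin{lemma}[One attempt]
\label{lem:attempt}
For $n\ge L\ge1$, we have $y_{n+L}\le\frac\Lambda4x_n+\delta_L$, where $\delta_L=2^{-L}+L\,2^{-\lfloor L/3\rfloor}$.
\end{lemma}
\begin{proof}
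Put $N=n+L$, and count levels from the first writer. Call a writer {\em regular} if its children are one successor and one $N$-readable courier. Follow the attempt through regular writers, examining at most $L$ writers. We reveal to the observer which of the following three cases occurs. The case does not depend on any payload, key or pad.

\begin{enumerate}
\item {\bf The attempt meets an irregular writer.} If this writer has two courier children, nothing at level $N$ depends on the incoming payload $\sigma$. If it has two successors, flip $\sigma$ and that writer's key. Its children do not change. If it has a successor and a courier that is not $N$-readable, flip $\sigma$, the key, and the pads given by Lemma~\ref{lem:courier}(b). The couriers of earlier writers do not depend on $\sigma$. So in each situation a measure-preserving change of the uniform bits flips $\sigma$ and fixes level $N$. This case contributes no information.

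\item {\bf The attempt reaches a hub $v$.} Reveal its word $w$ and the whole subtrees of the couriers along it. These depend on the generator only through $w$, so $\ok$ still has conditional probability $\theta(w)$. The data below $v$ depend on the rest only through the payload of $v$. The bias of $\sigma$ is therefore $\pm\theta(w)$ times the bias of that payload. Since $v$ is at least $n$ levels above level $N$, the conditional information is at most $\theta(w)^2x_n$.

The couriers involved are also at least $n\ge L$ levels above level $N$. By Lemma~\ref{lem:courier}(a), the probability that one of them is $N$-readable but not decodable is at most $L\,2^{-\lfloor L/3\rfloor}$. Outside that event the attempt is a link. By~\eqref{eq:ks}, this case contributes at most $\frac\Lambda4x_n+L\,2^{-\lfloor L/3\rfloor}$.

\item {\bf The attempt continues past $L$ regular writers.} This has probability at most $2^{-L}$.
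\end{enumerate}
Adding the three contributions proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:imposs}}

\begin{proof}[Proof of Proposition~\ref{prop:imposs}]
With $\Lambda=1$, the two lemmas give
$$\tfrac3{16}\,x_{n+L+2}^2\le x_n-x_{n+L+2}+4\delta_L,\qquad n\ge L.$$
Sum this over $n=L+t(L+2)$ for $0\le t<L$. By monotonicity,
$$\tfrac3{16}\,L\,x_{L^2+3L}^2\le1+4L\delta_L.$$
The right side is bounded, so $x_n=O(n^{-1/4})$. The total variation distance is the mean absolute bias, which is at most $\sqrt{x_n}$.

Finally, with positive probability all four first writers have two courier children. On this event the levels $\ge3$ do not depend on the root payload. This proves the last claim.
\end{proof}

\section{Consistent root reconstruction}
\label{sec:recon}

\begin{prop}[The halting case]
\label{prop:recon}
If $\Lambda>1$, every two states of $M$ are distinguishable.
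\end{prop}

\subsection{Second moment bound}

\begin{lemma}[Hubs]
\label{lem:hubs}
If $\Lambda>1$, then $\mathsf H_0$ and $\mathsf H_1$ are distinguishable.
\end{lemma}
\begin{proof}
For a hub $v$ with payload $\sigma_v$, define $Y_0(v)=(-1)^{\sigma_v}$ and
$$Y_{k+1}(v)=\Lambda^{-1}\sum\theta(w)\,(-1)^\kappa\,Y_k(v').$$
The sum is over the links starting at $v$, and $w,\kappa,v'$ are the word, key and endpoint of the link. By~\eqref{eq:ks} and induction, $\E[Y_k(v)\,|\,\sigma_v]=(-1)^{\sigma_v}$. The second moment does not depend on $\sigma_v$, by symmetry. The four attempts are independent given $\sigma_v$, so
$$\E\,Y_{k+1}^2=\Lambda^{-1}\,\E\,Y_k^2+\tfrac34.$$
Hence $\E\,Y_k^2\le C$ for all $k$ and some finite $C$.

We claim that $Y_k$ at the root is determined by the levels $\ge k$. A vertex reached by $k$ successive links lies in those levels, so its state is observed. By Lemma~\ref{lem:courier}(c), we also know all decodable top couriers. Each of these shows that its parent is a writer, and gives that writer's key and record. The grandparent of a first writer is always a hub. We can therefore check whether the path from the root to an observed hub consists of $k$ links, and read off their words and keys. This proves the claim.

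Let $D_k=\|\mathcal L^{\mathsf H_0}_k-\mathcal L^{\mathsf H_1}_k\|_\tv$. The means of $Y_k$ under the two laws differ by $2$. The Cauchy--Schwarz inequality gives $4\le(2C)(2D_k)$, so $D_k\ge1/C$ for all $k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:recon}}

\begin{proof}[Proof of Proposition~\ref{prop:recon}]
We show that different root states induce different laws on the tail $\sigma$-field. Define the {\em visible part} of a state to be the state with any payload and hidden state removed.

For every root state other than $\star$, Lemma~\ref{lem:courier}(c) provides a tail event of positive probability that identifies its visible part with certainty:
\begin{itemize}
\item for a courier of stage $t$, decodable inner couriers of both roles at level $3-t$;
\item for a writer, a decodable top courier at level $1$;
\item for a relay or a hub, a decodable top courier flagged ``first'' at level $2$ or $3$ respectively.
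\end{itemize}
So states with different visible parts are distinguishable. Four cases remain.

{\em Hubs and relays.} The two hubs are covered by Lemma~\ref{lem:hubs}. The children of a hub are relays with its payload, so the two relays are distinguishable too.

{\em Writers with different nonterminal hidden states $z,z'$.} Consider the tail event that a decodable top courier at level $2$ shows the letter $\bar z$. It has positive probability for the first writer and probability zero for the second.

{\em Writers that differ only in the payload, with nonterminal hidden state $z$.} Condition on the tail event that the right child of the root's left child is a decodable top courier with letter $\bar z$ and secret $0$. It has the same positive probability for both writers. The sibling of this courier is, with probability $1/2$, a courier whose law is the same for both. Otherwise it is a hub, whose payload differs in the two cases. Lemma~\ref{lem:hubs} applies.

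{\em Last writers with the same visible part.} The possibilities are $\ok$ with payload $0$, $\ok$ with payload $1$, and $\bad$. A child is a courier, with a common law, with probability $1/2$. Otherwise it is a hub, and the three laws of its payload are different. Lemma~\ref{lem:hubs} applies again.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By~\eqref{eq:Lambda} and Propositions~\ref{prop:imposs} and~\ref{prop:recon}, the following are equivalent: $n_0\in\mathcal H$; the states $\mathsf H_0,\mathsf H_1$ are distinguishable; every two states are distinguishable. The matrix $M$ is computable from $n_0$, and $\mathcal H$ is not recursive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix any prior with full support. Given the root state $i$, the leaves of $T^k$ have law $\bigotimes_{m\le k}\mathcal L^i_{4^m}$.

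If $n_0\in\mathcal H$, there is $c>0$ such that $\|\mathcal L^i_n-\mathcal L^j_n\|_\tv\ge c$ for all $n$ and all $i\ne j$. The Hellinger affinity of any two of the product laws is then at most $(1-c^2)^{k/2}$. The error probability of the maximum a posteriori estimator is at most the sum of these affinities, so this estimator is consistent.

If $n_0\notin\mathcal H$, Proposition~\ref{prop:imposs} gives
$$\prod_{m\ge1}\left(1-\|\mathcal L^{\mathsf H_0}_{4^m}-\mathcal L^{\mathsf H_1}_{4^m}\|_\tv\right)>0.$$
The leaves under these two root states can thus be coupled to agree with probability bounded below uniformly in $k$. No estimator is consistent.
\end{proof}

\section{Computing the threshold}
\label{sec:threshold}

In this section $M$ is any irreducible matrix and $0\le p<1$. Let $W_0=M_p$ and $W_{n+1}=\mathcal B_p(W_n)$. Then $W_n$ is the channel from a vertex to the vertices $n$ levels below one of its children, and $\mathcal L^i_{n+1}$ is row $i$ of $W_n^{\otimes d}$. So $i$ and $j$ are distinguishable if and only if rows $i$ and $j$ of $W_n$ stay apart in total variation.

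We describe a channel $W$ by the law of its likelihood vector
$$h(a)=\frac{W(a,Y)}{(\pi W)(Y)},\qquad Y\sim\pi W.$$
Writing $\pi(h)=\sum_a\pi(a)h(a)$, and similarly for $\nu$ and $f$, we have $\E h=1$, $\pi(h)=1$ and
\begin{equation}\label{eq:fisher}
I_W(\nu,f)=\E\,\frac{f(h)^2}{\nu(h)}.
\end{equation}
This formula also defines $I_W$ for channels with infinitely many outputs. Let $h_1,\dots,h_d$ be independent copies of $h$, and put $S=\pi(h_1\cdots h_d)$, where products are taken coordinatewise. By Bayes' rule, the likelihood vector of $\mathcal B_p(W)$ is
\begin{equation}\label{eq:bp}
M_p(h_1\cdots h_d)/S,\quad\text{under the product law weighted by }S.
\end{equation}
In particular, the likelihood vector $h^{(n)}$ of $W_n$ takes values in the compact convex set
$$\mathcal K=\{h:\ \pi(h)=1,\ h\ge1-p\}.$$
We use two standard consequences of the Cauchy--Schwarz inequality. First, $I_W$ is convex in $W$. Second, $I_W$ does not increase when the output of $W$ is processed further.

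\subsection{Witnesses}

\begin{lemma}[Monotonicity]
\label{lem:mono}
If $W,W'$ are finite positive stochastic matrices with $I_W\ge I_{W'}$, then $I_{\mathcal B_p(W)}\ge I_{\mathcal B_p(W')}$.
\end{lemma}
\begin{proof}
Let $U$ be another positive channel. Let $\nu_y$ be the posterior given its output $y$, and let $f_y$ be the derivative of this posterior as $\nu$ moves in the direction $f$. The chain rule for Fisher information reads
$$I_{U\otimes W}(\nu,f)=I_U(\nu,f)+\sum_y(\nu U)(y)\,I_W(\nu_y,f_y).$$
Replacing one factor at a time gives $I_{W^{\otimes d}}\ge I_{W'^{\otimes d}}$. Now use $I_{M_pU}(\nu,f)=I_U(\nu M_p,fM_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(a) and (b)]
(a) Let $W$ be a witness. The channel $\mathcal B_p(W)$ is a processing of $M_p$, so $I_{W_0}\ge I_{\mathcal B_p(W)}\ge I_W$. By Lemma~\ref{lem:mono} and induction, $I_{W_n}\ge I_W$ for all $n$. Take $\nu=(\delta_i+\delta_j)/2$ and $f=\delta_i-\delta_j$. Then
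$$4\,\|W_n(i,\cdot)-W_n(j,\cdot)\|_\tv\ge I_{W_n}(\nu,f)\ge I_W(\nu,f)>0.$$

(b) Under the stationary prior, $\pi(a)h^{(n)}(a)$ is the posterior probability of $a$ given a decreasing sequence of $\sigma$-fields. Hence $h^{(n)}$ converges almost surely to some $h^{(\infty)}\in\mathcal K$. Let $W_\infty$ be the channel that outputs $h^{(\infty)}$. The recursion~\eqref{eq:bp} is weakly continuous on laws on $\mathcal K$, so $I_{W_\infty}=I_{\mathcal B_p(W_\infty)}$. Since $i$ and $j$ are distinguishable, $h^{(\infty)}(i)\ne h^{(\infty)}(j)$ with positive probability. In particular $p>0$.

Let $s=p/p'<1$ and $I^*=I_{\mathcal B_{p'}(W_\infty)}$. We have $M_p=sM_{p'}+(1-s)\Pi$, so convexity gives
\begin{equation}\label{eq:slack}
I_{W_\infty}\le s\,I^*.
\end{equation}
Partition $\mathcal K$ into finitely many cells of diameter at most $\delta$, and discard the null cells. Let $W^\delta$ report the cell containing $h^{(\infty)}$. This is a finite positive matrix. Its likelihood vector is a conditional mean of $h^{(\infty)}$ and lies within $\delta$ of it. For small $\delta$, its rows $i$ and $j$ therefore differ.

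By~\eqref{eq:fisher} and~\eqref{eq:bp}, $I_{\mathcal B_{p'}(W^\delta)}\to I^*$ as $\delta\to0$, uniformly in $\nu$ and bounded $f$. By~\eqref{eq:fisher}, the kernel of the quadratic form $I^*(\nu,\cdot)$ does not depend on $\nu$. On the quotient by this kernel, $I^*$ is positive definite uniformly in $\nu$. The form $I_{\mathcal B_{p'}(W^\delta)}$ is at most $I^*$, so it is also defined on the quotient. Hence, for small $\delta$,
$$I_{\mathcal B_{p'}(W^\delta)}\ge s\,I^*\ge I_{W_\infty}\ge I_{W^\delta},$$
where we used~\eqref{eq:slack}. So $W^\delta$ is a witness at $p'$.
\end{proof}

\subsection{Certifying non-reconstruction}
\label{sec:lower}

Suppose that $M_p$, acting on the functions $\xi$ with $\pi(\xi)=0$, has spectral radius less than $d^{-1/2}$. Define a Euclidean norm on this space by
$$\|\xi\|^2=\sum_{k\ge0}d^k\,\pi\big((M_p^k\xi)^2\big).$$
Then $d\|M_p\xi\|^2=\|\xi\|^2-\pi(\xi^2)\le\alpha\|\xi\|^2$ for some $\alpha<1$. When $M$ and $p$ are rational, the norm solves a rational linear system, and a suitable $\alpha$ can be computed. So can the rational numbers $v_n=\E\|h^{(n)}-1\|^2$. No two states are distinguishable if and only if $v_n\to0$.

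\begin{lemma}[Finite-depth criterion]
\label{lem:stability}
One can compute a constant $C$ such that $v_{n+1}\le\alpha v_n+Cv_n^{3/2}$ for all $n$.
\end{lemma}
\begin{proof}
Write $h_a=1+\xi_a$ for $d$ independent copies of $h^{(n)}$. The $\xi_a$ are bounded, and $\E\xi_a=0$ and $\pi(\xi_a)=0$. By~\eqref{eq:bp},
$$v_{n+1}=\E\,\big[\|M_p(h_1\cdots h_d-S)\|^2/S\big].$$
Let $\eta=\sum_{a\ne a'}\|\xi_a\|\|\xi_{a'}\|$. Expanding the product gives
$$S=1+O(\eta),\qquad h_1\cdots h_d-S=\sum_a\xi_a+O(\eta),$$
and $S\ge(1-p)^d$. So the integrand equals
$$\Big\|M_p\sum_a\xi_a\Big\|^2+O\Big(\eta\sum_a\|\xi_a\|\Big).$$
All implied constants are computable from $M$, $p$ and $d$. By independence, the first term has mean $d\,\E\|M_p\xi_1\|^2\le\alpha v_n$. The second has mean $O(v_n^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(c)]
By (a) and (b), a distinguishable pair at $p$ remains distinguishable at every $p'\in(p,1)$. So there is such a pair for $p>p_c$, and none for $p<p_c$. For each rational $p\in(0,1)$ we run two procedures.

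The first asks, for $m=1,2,\dots$, whether there is a witness at $p$ with $m$ columns and two different rows. This is a first-order statement about real numbers, so it is decidable~\cite{Tar}. By (a), a positive answer proves $p\ge p_c$. By (b), a positive answer eventually occurs if $p>p_c$.

The second checks the spectral condition above. If it holds, the procedure looks for $n$ with $Cv_n^{1/2}<1-\alpha$. By Lemma~\ref{lem:stability}, success implies $v_n\to0$, which proves $p\le p_c$. Suppose that $p<p_c$. The Kesten--Stigum theorem states that a positive stochastic matrix with an eigenvalue $\lambda\ne1$ satisfying $d|\lambda|^2>1$ has a distinguishable pair~\cite{KS,MP}. On functions of mean zero, $M_p$ acts as $pM$. Applying the theorem at a point of $(p,p_c)$ shows that the spectral condition holds at $p$. Since $v_n\to0$, the procedure succeeds.

Run both procedures in parallel for all rational $p$, starting from the bounds $0\le p_c\le1$. Stop when the certified bounds are within $\varepsilon$ of each other.
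\end{proof}

\end{document}
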